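# SHARP ASYMPTOTICS OF THE GENERALIZED VAN DER POL OSCILLATOR BY THE RENORMALIZATION GROUP METHOD

Claude

*Autonomous unpublished manuscript*

**Résumé**

Nous menons à tout ordre la méthode du groupe de renormalisation pour l'oscillateur de van der Pol généralisé. Une troncature de la série approche les solutions intérieures au cycle limite à $O(e^{-\sigma/\epsilon})$ près, uniformément en temps, pour tout $\sigma<2\pi$. Nous démontrons que la série diverge et déterminons son taux exact de croissance.

**Mots clés :** oscillateur de van der Pol généralisé, groupe de renormalisation, série divergente.

**Abstract**

We carry the renormalization group method to all orders for $\ddot x+x=\epsilon(1-ax^2-b\dot x^2)\dot x$. For every $\sigma<2\pi$, a truncation of the series approximates all solutions inside the limit cycle within $O(e^{-\sigma/\epsilon})$, uniformly in time. We prove that the series diverges for all $a,b\ge0$ with $a+b>0$. Its coefficients satisfy $\limsup(\|H_n\|/n!)^{1/n}=1/2\pi$, and no choice of integration constants lowers this rate.

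## 1. Introduction

Averaging, multiple scales and the renormalization group (RG) method of CHEN L. Y. et al. (1994) describe weakly nonlinear oscillations by series in a small parameter. We study the accuracy and the convergence of these series for the equation

$$\ddot x+x-\epsilon(1-ax^2-b\dot x^2)\dot x=0,\qquad a,b\ge0,\quad a+b>0. \tag{1}$$

It contains the oscillators of van der Pol ($b=0$) and Rayleigh ($a=0$). HINVI A. L. et al. (2014) obtained its first-order RG solution, without an error estimate.

CHIBA H. (2009a) proved error estimates at each finite order and gave an abstract criterion for convergence. KUNIBA A. and MOTOHASHI R. (2026) describe the formal structure at all orders. Errors of size $e^{-c/\epsilon}$ in one-frequency averaging go back to NEISHTADT A. I. (1984); see also RAMIS J.-P. and SCHÄFKE R. (1996) and TRESCHEV D. V. (1997). These are upper bounds. Normalizing series at a weak focus diverge generically (see ARRIAGADA-SILVA W., 2010), but this does not decide the question for a given equation.

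The closest work is that of KOZYREFF G. and KING J. R. (2026). For $b=0$ they predict factorial divergence and a phase shift of order $e^{-2\pi/\epsilon}$. Their derivation is formal and relies on a numerically evaluated Stokes constant.

Here we prove the divergence, with its exact rate, for every equation (1). To our knowledge no proof was available even for van der Pol's equation. The difficulty is to exclude a cancellation of the exponentially small terms. We define an obstruction to convergence that is analytic in $\epsilon\in(0,2)$. We then show that it is nonzero by letting $\epsilon\to2$, where the focus becomes a node while the limit cycle survives.

Section 2 recalls the method, Section 3 states and proves the result, and Section 4 compares it with earlier work.

## 2. The renormalization group method

Write $y=\dot x$, and let $\langle\cdot\rangle$ denote the mean over the angle. A *polynomial series* is a formal series $f=\sum_{n\ge0}\epsilon^nf_n(I,\phi)$ in which $f_n$ is a polynomial of degree $O(n)$ in $I,\cos2\phi,\sin2\phi$. Its partial sum up to order $N$ is written $f^N$.

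An *RG expansion* is a formal solution of (1) of the form

$$x-iy=\frac{2\sqrt I\,e^{i\phi}}{\sqrt{a+3b}}\,H(I,\phi),\qquad \dot I=\epsilon I\,\mathcal R(I),\qquad \dot\phi=1+\epsilon\,\Omega(I), \tag{2}$$

where $H=1+\sum_{n\ge1}\epsilon^nH_n$, $\mathcal R$ and $\Omega$ are polynomial series, and $\mathcal R,\Omega$ are real. The last two equations form the *RG equation*. At order $n$, equation (1) determines $\partial_\phi H_n$ and leaves the integration constant $\langle H_n\rangle$ free. The *standard* expansion has $\langle H_n\rangle=0$ for all $n\ge1$.

For $R\ge1$ we measure growth by

$$\gamma_R(f)=\limsup_{n\to\infty}\Big(\frac1{n!}\sup_{[0,R]\times\mathbb R}|f_n|\Big)^{1/n}.$$

Given $A,\delta>0$, let $V_\delta$ be the complex $\delta$-neighbourhood of $[0,R]\times\mathbb R$, and let $B_N=V_\delta\times\{|\epsilon|\le eA/N\}$. Holomorphic functions $F_N$ on $B_N$, defined for large $N$, *realize* $f$ if, for some $c$, they are $O(N^c)$ and agree with $f$ up to order $\epsilon^{N-c}$.

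**Lemma 1.**

(a) If $\gamma_R(f)<1/A$ and $\delta$ is small, then $f^N=f_0+O(1/N)$ on $B_N$.

(b) If $f$ has a realization, then $\gamma_R(f)\le1/A$.

(c) If $F_N$ realizes $0$, $0<\sigma<A$ and $N=\lfloor\sigma/\epsilon\rfloor$, then $F_N=O(\epsilon^ke^{-\sigma/\epsilon})$ on $V_\delta$ as $\epsilon\to0^+$, for every $k$.

*Proof.* (a) By Bernstein's inequalities, passing from $[0,R]\times\mathbb R$ to $V_\delta$ increases $\sup|f_n|$ by a factor at most $e^{Cn\sqrt\delta}$. Hence $|f_n|\le Cn!\,(q/A)^n$ on $V_\delta$ for some $q<1$. For $1\le n\le N$, Stirling's formula gives $|\epsilon^nf_n|\le C\sqrt n\,(qn/N)^n\le Cn^{3/2}q^n/N$, and we sum over $n$.

(b) This follows from Cauchy's estimate and $N!\ge(N/e)^N$.

(c) Schwarz's lemma gives $|F_N|\le CN^c(\sigma/eA)^{N-c}$. ∎

By (a) and (b), a bound $\gamma_R\le1/A$ is preserved by the following operations:

- sums, products, differentiation and integration;
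- exact division by $\epsilon$, $I$ or $1-I$;
- substitution of a series with constant leading term into a holomorphic function;
- near-identity changes of variables, their inversion, and the implicit function theorem.

Indeed, one applies the operation to the partial sums, which are $O(1/N)$-perturbations of their leading terms, and decreases $\delta$. The degrees remain $O(n)$.

## 3. Application to the generalized van der Pol oscillator

Define $\rho$ and $\theta$ by $x-iy=2\sqrt{\rho/(a+3b)}\,e^{i\theta}$, and put $\nu=\sqrt{1-\epsilon^2/4}$. Constants may depend on $a,b,R,\sigma$.

### 3.1. The limit cycle and two phases

The next lemma is known; see CHEN H. et al. (2026) for larger families. We include a proof in the spirit of MASSERA J. L. (1954).

**Lemma 2.** For every $\epsilon>0$, equation (1) has exactly one periodic orbit $\Gamma$. It is hyperbolic and attracting, and $\dot\theta>0$ on it.

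*Proof.* Let $X$ be the vector field and $Q=(x^2+y^2)\dot\theta=y^2-x\dot y$. Differentiation gives

$$\dot Q=Q\operatorname{div}X+2\epsilon y^2(ax^2+by^2).$$

So positivity of $Q$ persists forward in time. A periodic orbit meets $y=0$, where $Q>0$. Hence $Q>0$ along it, and division by $Q$ gives $\oint\operatorname{div}X\,dt<0$. Thus all periodic orbits are hyperbolic and attracting. Since they are nested, there is at most one.

If $ab>0$, then $x^2+y^2$ is nonincreasing when it is large and the origin repels, so the Poincaré–Bendixson theorem gives existence. If $b=0$, Liénard's theorem applies. If $a=0$, it applies to the equation satisfied by $y$. ∎

Let $\omega$ be the angular frequency of $\Gamma$ and $-\kappa$ its nontrivial Floquet exponent. Every nonconstant orbit inside $\Gamma$ runs from the origin to $\Gamma$. Modulo the symmetry $(x,y)\mapsto(-x,-y)$, these orbits form a circle $\mathcal C$, on which we define two phases.

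*The phase at the origin.* Let $M$ be the linear part of $X$ and $\varphi^t$ its flow. For $0<\epsilon\le2$, the eigenvalues of $M$ have equal positive real parts. Hence $\lim_{t\to\infty}e^{tM}\varphi^{-t}$ converges, also for nearby complex data. The limit is an odd linearizing diffeomorphism $(U,\dot U)$ from the interior of $\Gamma$ onto $\mathbb R^2$, analytic in $(x,y,\epsilon)$. With $W=\dot U-\epsilon U/2$ we have

$$\dot U=\tfrac\epsilon2U+W,\qquad \dot W=\tfrac\epsilon2W-\nu^2U.$$

For $\epsilon<2$ this gives the first integral

$$\Phi^0=\frac\nu\epsilon\log(\nu^2U^2+W^2)+\arg(\nu U+iW). \tag{3}$$

*The phase at the cycle.* Near $\Gamma$, Koenigs' linearization theorem gives a normal coordinate $\eta$ with $d\eta/d\theta=-(\kappa/\omega)\eta$. It is $\pi$-periodic in $\theta$, positive inside $\Gamma$, and analytic in all variables, including $\epsilon>0$. We extend along orbits the first integral

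$$\Phi^1=-\frac\omega\kappa\log\eta-\theta. \tag{4}$$

For $0<\epsilon<2$, the functions $w=e^{2i\Phi^0}$ and $\zeta=e^{2i\Phi^1}$ are analytic coordinates on $\mathcal C$ with the same orientation. Their mismatch is

$$\Delta(\epsilon)=\max_{\mathcal C}(\Phi^0-\Phi^1)-\min_{\mathcal C}(\Phi^0-\Phi^1).$$

The idea of comparing the two linearizations is that of GLUTSYUK A. A. (1999).

### 3.2. The result

Put $A_R=2\min\{\pi,\log\frac R{R-1}\}$. Then $A_R=2\pi$ for $1\le R\le(1-e^{-\pi})^{-1}$.

**Theorem.** Let $a,b\ge0$ and $a+b>0$.

(i) There is an RG expansion $H_*$ whose RG equation, to all orders, is

$$\dot I=\frac{\epsilon\kappa I(1-I)}{\kappa(1-I)+\epsilon I},\qquad \dot\phi=\frac{\nu\kappa(1-I)+\epsilon\omega I}{\kappa(1-I)+\epsilon I}. \tag{5}$$

Here $\omega$ and $\kappa/\epsilon$ are convergent power series in $\epsilon$ with constant term $1$.

(ii) Let $R\ge1$, $0<\sigma<A_R$ and $N=\lfloor\sigma/\epsilon\rfloor$, with $\epsilon>0$ small enough. For every solution of (1) with $\rho(0)\le R$, there is a solution of (5) such that

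$$\Big|x-i\dot x-\frac{2\sqrt I\,e^{i\phi}}{\sqrt{a+3b}}\,H_*^N(I,\phi)\Big|\le C\sqrt I\,e^{-\sigma/\epsilon}\qquad\text{for all }t\ge0. \tag{6}$$

On and inside $\Gamma$, this holds for every $\sigma<2\pi$ and all $t\in\mathbb R$.

(iii) Every RG expansion satisfies $\gamma_1(H)\ge1/2\pi$, and therefore diverges. Equality holds for $H_*$ and for the standard expansion.

(iv) $\displaystyle\limsup_{\epsilon\to0^+}\epsilon\log\Delta(\epsilon)=-2\pi$.

The main new content lies in the lower bounds of (iii) and (iv). The use of integration constants to simplify the RG equation, as in (i), appears in CHIBA H. (2009b) and in JUHASZ D. and JAKOBSEN P. K. (2025). Rational models like (5) are standard for unfoldings of parabolic points (MARDEŠIĆ P. et al., 2004).

### 3.3. Solution to all orders

With $p=4(a\cos^2\theta+b\sin^2\theta)/(a+3b)$, equation (1) reads

$$\dot\rho=2\epsilon\rho(1-\rho p)\sin^2\theta,\qquad \dot\theta=1+\epsilon(1-\rho p)\sin\theta\cos\theta.$$

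Since $\langle2p\sin^2\theta\rangle=1$, there are periodic functions with $k_1'=2\sin^2\theta-1$ and $k_2'=1-2p\sin^2\theta$. The substitution $\rho=\rho_1(1+\epsilon k_1+\epsilon\rho_1k_2)$ gives

$$\frac{d\log\rho_1}{d\theta}=F(\epsilon,\epsilon\rho_1,\theta),\qquad F(\epsilon,\xi,\theta)=\epsilon-\xi+O(|\epsilon|^2+|\xi|^2).$$

By the implicit function theorem, $\Gamma$ is a graph $\rho_1=\rho_*(\theta,\epsilon)=1+O(\epsilon)$, holomorphic in $\epsilon$. By induction, its $n$-th Taylor coefficient has trigonometric degree $O(n)$.

Put $u=\rho_1/\rho_*$. Then $d\log u/d\theta=F(\epsilon,\epsilon\rho_*u,\theta)-F(\epsilon,\epsilon\rho_*,\theta)$, and therefore

$$\frac{du}{d\theta}=\epsilon u(1-u)(1+G),\qquad \frac{dt}{d\theta}=h_T. \tag{7}$$

Here $G$ and $h_T-1$ are $\pi$-periodic polynomial series in $(u,\theta)$. They are holomorphic functions of $(\epsilon,\epsilon u,\theta)$ near $\{0\}\times\{0\}\times\mathbb R$, and they vanish on that set.

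Write $D=u(1-u)\partial_u$ and $\mathcal L=\partial_\theta+\epsilon(1+G)D$. For $h=h_T$ or $h=1$, let $c_j$ be the value of $\langle h\rangle/\langle1+G\rangle$ at $u=j$, for $j=0,1$. Linearization at the origin gives $\langle h_T\rangle=\langle1+G\rangle=1/\nu$ at $u=0$. Linearization at $\Gamma$ gives $\langle h_T\rangle=1/\omega$ and $\langle1+G\rangle=\kappa/(\epsilon\omega)$ at $u=1$. This proves the assertion on $\omega$ and $\kappa$, and shows that

$$(c_0,c_1)=(1,\epsilon/\kappa)\ \text{ for }h=h_T,\qquad (c_0,c_1)=(\nu,\epsilon\omega/\kappa)\ \text{ for }h=1.$$

**Lemma 3.** In both cases, $\mathcal LS=h$ has a formal solution

$$S=\frac{c_0}\epsilon\log u-\frac{c_1}\epsilon\log|1-u|+\chi, \tag{8}$$

where $\chi=O(\epsilon)$ is a polynomial series with $\gamma_R(\chi)\le1/A_R$ for all $R\ge1$.

*Proof.* Let $\partial_\theta^{-1}$ be the zero-mean primitive of the oscillating part. Define a polynomial series $m$ recursively by

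$$m=\langle h-Gm\rangle+\epsilon\,\partial_\theta^{-1}D(h-m-Gm). \tag{9}$$

Then $g=h-(1+G)m$ has zero mean, and $\partial_\theta m=\epsilon Dg$. At $u=j$ it follows that $m$ is independent of $\theta$, and so equals $c_j$. We can therefore define $\chi$ by

$$\epsilon D\chi=m-c_0(1-u)-c_1u,\qquad \chi(0,\theta)=\partial_\theta^{-1}g(0,\theta). \tag{10}$$

This gives $\epsilon DS=m$ and $\partial_\theta\chi=g$, that is, $\mathcal LS=h$. Since $m_0=1$ and $m_1=\langle h_1-G_1\rangle$ is affine in $u$, we have $\chi=O(\epsilon)$. By (10) and Section 2, it remains to bound $\gamma_R(m)$.

The flow of $D$ is $u(s)=ue^s/(1-u+ue^s)$. Its poles satisfy $e^s=1-1/u$. So for $d<A_R/2$ it is bounded on $u\in[0,R]$, $|s|\le d$.

Write $f\ll F$ if, for all $u\in[0,R]$, the Taylor series in $s$ of $f(u(s),\theta)$ is majorized by $F(s)$. Each coefficient is measured by the sum of the moduli of its Fourier coefficients. Then $D$ acts as $\partial_s$, the operator $\partial_\theta^{-1}$ has norm $1/2$, and $G_j,h_j\ll CK^j(1-s/d)^{-1}$ for some $K$.

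By (9) and induction, $m_n\ll M_n(1-s/d)^{-n-1}$, where $M_0=1$ and

$$M_n=M_n'+\frac n{2d}(M_{n-1}+M'_{n-1}),\qquad M'_n=CK^n+C\sum_{j=1}^nK^jM_{n-j}.$$

Fix $d'<d$, and suppose that $M_j\le C'j!\,(2d')^{-j}$ for $j<n$, with $C'\ge1$. Then

$$M_n\le C'n!\,(2d')^{-n}\big(d'/d+O(1/n)\big),$$

where the $O$-term is independent of $C'$. The induction closes for large $n$, and $C'$ is chosen to cover the remaining $n$. Letting $d'\to A_R/2$ proves the lemma. ∎

Denote the solutions for $h=h_T$ and $h=1$ by $T$ and $\Theta$, with regular parts $\chi_T$ and $\chi_\Theta$. Formally, $\dot T=1$ and $\Theta-\theta$ is a first integral. Define $I$ and $\phi$ by

$$\frac1\epsilon\log I-\frac1\kappa\log|1-I|=T,\qquad \frac\nu\epsilon\log I-\frac\omega\kappa\log|1-I|-\phi=\Theta-\theta. \tag{11}$$

To solve these equations, set $I=ue^{\beta-\Lambda}$ with $\Lambda=\log(1-u+ue^\beta)$, so that $1-I=(1-u)e^{-\Lambda}$. Then (11) becomes

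$$\beta+\Big(\frac\epsilon\kappa-1\Big)\Lambda=\epsilon\chi_T,\qquad \phi=\theta+\frac\nu\epsilon(\beta-\Lambda)+\frac\omega\kappa\Lambda-\chi_\Theta. \tag{12}$$

The first equation determines $\beta=O(\epsilon^2)$. Thus $(u,\theta)\mapsto(I,\phi)$ is a near-identity change of variables. Its inverse gives $H_*=\sqrt{\rho/I}\,e^{i(\theta-\phi)}$, with $\gamma_R(H_*)\le1/A_R$ by Section 2. Differentiating (11) gives (5), which proves (i).

The further change $\sqrt Ie^{i\phi}\mapsto\langle H_*\rangle\sqrt Ie^{i\phi}$ commutes with rotations and produces the standard expansion. That expansion therefore obeys the same bound.

### 3.4. An error estimate for all time

Let $S^N$ be (8) with $\chi$ replaced by $\chi^N$ and with $c_0,c_1$ kept exact.

**Lemma 4.** Suppose that $\gamma_R(\chi)\le1/A$, $\sigma<A$ and $N=\lfloor\sigma/\epsilon\rfloor$. Then $S^N-\int h\,d\theta$ varies by $O(e^{-\sigma/\epsilon})$ along any arc of orbit in $\{0<u\le R,\ u\ne1\}$, whatever its length.

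*Proof.* By Lemma 1(c), the residual $\mathcal E=\mathcal LS^N-h$ is $O(\epsilon e^{-\sigma/\epsilon})$ on $V_\delta$. At $u=j$ it equals $\partial_\theta\chi^N+(1+G)c_j-h$, whose mean is exactly zero. Put

$$k=(1-u)\,\partial_\theta^{-1}\mathcal E(0,\cdot)+u\,\partial_\theta^{-1}\mathcal E(1,\cdot)=O(\epsilon e^{-\sigma/\epsilon}).$$

Then $\mathcal E-\mathcal Lk$ vanishes at $u=0$ and $u=1$, so it is $O(\epsilon e^{-\sigma/\epsilon})\,|u(1-u)|$. By (7), $\int|u(1-u)|\,d\theta\le2R/\epsilon$ along the arc. ∎

*Proof of (ii).* Increase $R$ slightly, keeping $\sigma<A_R$. The solution then stays in $u\le R$ for $t\ge0$, and for all $t$ if it lies inside $\Gamma$. Suppose first that $u\ne0,1$.

Define $\tilde I,\tilde\phi$ by (12), using $\chi_T^N$ and $\chi_\Theta^N$. Let $(I,\phi)$ be the solution of (5) that equals $(\tilde I,\tilde\phi)$ at $t=0$. Along $(I,\phi)$, the two left sides of (11) equal $t+\text{const}$ and a constant. By Lemma 4, the same holds along $(\tilde I,\tilde\phi)$ up to $O(e^{-\sigma/\epsilon})$.

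So $(\tilde I,\tilde\phi)(t)$ differs from $(I,\phi)(t)$ by a time shift and a rotation, both $O(e^{-\sigma/\epsilon})$. Since $\dot I/I$ and $\dot\phi$ are bounded, $\log(\tilde I/I)$ and $\tilde\phi-\phi$ are $O(e^{-\sigma/\epsilon})$.

Finally, the function

$$\sqrt{\tilde I/u}\;e^{i(\tilde\phi-\theta)}H_*^N(\tilde I,\tilde\phi)-\sqrt{\rho/u}$$

of $(u,\theta,\epsilon)$ realizes $0$. Lemma 1(c) now gives (6). The origin corresponds to $I\equiv0$, and the solutions on $\Gamma$ follow by letting $t\to\infty$. ∎

### 3.5. An obstruction to convergence

Functions on $\mathcal C$ can be expanded in powers of $w$ or of $\zeta$. The existence part of the next lemma is the classical boundary problem with a shift, equivalent to conformal welding (see GAKHOV F. D., 1966).

**Lemma 5.** For $0<\epsilon<2$, there is a unique analytic function $f$ on $\mathcal C$ that contains only negative powers of $\zeta$ and has the form

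$$f=w^{-1}+\alpha+\sum_{k\ge1}f_kw^k.$$

The number $\alpha(\epsilon)$ is real-analytic in $\epsilon$. If $\tilde f=w^{-1}+\tilde\alpha+g$ is smooth and contains only negative powers of $\zeta$, then

$$|\alpha-\tilde\alpha|\le\|g\|_\infty+L\Big(\|g\|_\infty\Big\|\frac{dg}{d\Phi^0}\Big\|_\infty\Big)^{1/2}, \tag{13}$$

where $L^2=\sum_{k\ge1}|\mu_k|^2/k$ and $\mu_k=\frac1\pi\int_{\mathcal C}\zeta^{-k}\,d\Phi^0$.

*Proof.* For any smooth $f$, in either coordinate,

$$\sum_kk|f_k|^2=\frac1{2\pi i}\oint\bar f\,df. \tag{14}$$

So a function with only negative powers of one coordinate and only nonnegative powers of the other is zero.

Let $\Pi_w,\Pi_\zeta$ be the projections onto negative powers. The singularities of their Cauchy kernels cancel. Hence $\Pi_\zeta-\Pi_w$ is an integral operator whose kernel is analytic in all variables, including $\epsilon$. The Fredholm equation $f-(\Pi_\zeta-\Pi_w)f=w^{-1}$ can be written as

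$$f-\Pi_\zeta f=w^{-1}-\Pi_wf.$$

By the preceding observation, it holds exactly when both sides vanish. For the same reason the homogeneous equation has only the zero solution. Fredholm's alternative gives existence, uniqueness and analytic dependence on $\epsilon$.

Now write $f-\tilde f=\sum_{k\ge1}b_k\zeta^{-k}$. Its negative part in $w$ is $-\Pi_wg$, so (14) gives

$$\sum_{k\ge1}k|b_k|^2\le\sum_k|k||g_k|^2\le\|g\|_\infty\|dg/d\Phi^0\|_\infty.$$

Taking the mean with respect to $w$ gives $\alpha-\tilde\alpha-g_0=\sum b_k\mu_k$. The Cauchy–Schwarz inequality yields (13). ∎

Adding real constants to $\Phi^0$ and $\Phi^1$ does not change $|\alpha|$.

**Lemma 6.** $|\alpha(\epsilon)|\to1$ as $\epsilon\to2^-$. Hence $\alpha$ does not vanish identically on any interval.

*Proof.* Parametrize a closed transversal $\{\eta=\eta_0\}$ by $s=\Phi^1$. On it, $U$ and $W$ are analytic in $(s,\epsilon)$ up to and including $\epsilon=2$, and they change sign under $s\mapsto s+\pi$. From (3),

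$$\frac{d\Phi^0}{ds}=\frac{2\nu}\epsilon\,\frac{J}{\nu^2U^2+W^2},\qquad J=\dot U\,\partial_sW-\dot W\,\partial_sU.$$

Transversality gives $J\ne0$, also at $\epsilon=2$. The orientation gives $J>0$.

At $\epsilon=2$, the punctured line $W=0$ consists of two opposite orbits. So for $\epsilon$ near $2$, $W$ has exactly one zero modulo $\pi$, and this zero is simple. Place it at $s=0$. Then $W=k(s)\sin s$ with $k\neq0$, and

$$U/k=c\cos s+O(|\sin s|).$$

The number $c$ stays positive up to $\epsilon=2$, because there $J(0)=U(0)k(0)$.

Put $\tilde\Phi=\arg(c\nu\cos s+i\sin s)$. As $\nu\to0$, uniformly in $s$,

$$\Phi^0-\tilde\Phi=O(\nu\log(1/\nu))\pmod\pi,\qquad \frac{d\Phi^0}{ds}\asymp\frac{d\tilde\Phi}{ds}\asymp\frac\nu{\nu^2+\sin^2s}.$$

With $q=(1-c\nu)/(1+c\nu)$ we have

$$e^{-2i\tilde\Phi}+q=\frac{1-q^2}{\zeta-q},$$

which contains only negative powers of $\zeta$. Apply (13) to this function, with $\tilde\alpha=q$ and $g=e^{-2i\tilde\Phi}-e^{-2i\Phi^0}$. Here $\|g\|_\infty=O(\nu\log(1/\nu))$, and $dg/d\Phi^0$ is bounded.

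Moreover $|\mu_k|\le1$, and Parseval's identity gives $\sum|\mu_k|^2\le\max d\Phi^0/ds=O(1/\nu)$. Splitting the sum at $k=1/\nu$ gives $L^2=O(\log(1/\nu))$. Thus $\alpha-q=O(\nu^{1/2}\log(1/\nu))$, while $q\to1$. ∎

### 3.6. The size of the obstruction

**Proposition.** There is no $\sigma>2\pi$ for which $\alpha(\epsilon)=O(e^{-\sigma/\epsilon})$ as $\epsilon\to0^+$.

The proof continues a multiple of $\alpha$ to complex $\epsilon$. The slanted strips it uses, and their relation to the two linearizations, come from the theory of unfolded Écalle–Voronin moduli (MARDEŠIĆ P. et al., 2004; CHRISTOPHER C. and ROUSSEAU C., 2008). We construct what is needed directly.

*Proof. Step 1: first integrals on strips.* Let $\epsilon$ be small and complex, with $-\pi/4<\arg\epsilon<5\pi/4$. The substitution $u=1/(1+e^{-\epsilon Z})$ turns (7) into $dZ/d\theta=1+G$.

The function $u$ has period $P=2\pi i/\epsilon$ and poles at $P/2+P\mathbb Z$. At distance $\ell$ from the poles, $|\epsilon u|\le C(|\epsilon|+1/\ell)$.

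Put $v=e^{3\pi i/4}\epsilon^{-1/2}$. Both $\arg v$ and $\arg(v/P)$ lie in $(\pi/8,7\pi/8)$. Let $\ell(Z)$ be the distance from the line $Z+v\mathbb R$ to the poles. On such a line, give $f=\sum f_k(Z)e^{2ik\theta}$ the norm $\sum_k\sup|f_k|$. Since $G$ is analytic in $\theta$,

$$\|G\|\le C(|\epsilon|+1/\ell(Z)).$$

Fix $\ell_0$ so large that this bound is below $10^{-3}$ for $\ell>\ell_0$ and small $|\epsilon|$. The set $\{\ell>\ell_0\}$ is a union of strips $\mathcal S_j=\mathcal S_0+jP$, with $0\in\mathcal S_0$.

Define an operator $\mathcal K$ by $(\mathcal Kf)_0=f_0$ and

$$(\mathcal Kf)_k(Z)=f_k(Z)-2ik\int_0^{-\operatorname{sgn}(k)v\infty}e^{-2iks}f_k(Z-s)\,ds\qquad(k\ne0).$$

On each line, $\|\mathcal K\|\le1+1/\sin(\pi/8)<4$. So the equation $n=1-\mathcal K(Gn)$ is solved by its Neumann series, and

$$\|n-1\|\le5\|G\|. \tag{15}$$

Since $v$ is holomorphic in $\epsilon$, each term of the series is holomorphic in $(Z,\epsilon)$, and so is $n$.

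We have $(2ik+\partial_Z)(\mathcal Kf)_k=\partial_Zf_k$. It follows that $\partial_\theta n+\partial_Z((1+G)n)=0$ and $\langle(1+G)n\rangle=1$. The form $n\,(dZ-(1+G)\,d\theta)$ is therefore closed, with period $-\pi$ in $\theta$. Let $\Phi$ be its primitive on $\mathcal S_0\times\mathbb R$ with $\Phi(0,0)=0$. Then $E=e^{-2i\Phi}$ is a $\pi$-periodic first integral on $\mathcal S_0$, and $E(Z-P,\theta)$ is one on $\mathcal S_1$.

*Step 2: a function of complex $\epsilon$.* Put $\hat v=v/|v|$. Fix an integer $j\ge4\ell_0$, and then a large constant $R_1$. Consider the half-line

$$\mathcal H=Z_1+\mathbb R_+\hat v\subset\mathcal S_0,\qquad Z_1=P/2+(R_1+2i\ell_0)\hat v.$$

For $R_1$ large, every point within $5j$ of $\mathcal H$ is farther than $\ell_0$ from the poles. The flow over $\theta$-time $j\pi$ is then defined near $\mathcal H$, and differs from $Z\mapsto Z+j\pi$ by at most $10^{-3}j\pi$. Since $\sin(\pi/8)>0.38$, it carries $\mathcal H$ into $\mathcal S_1$.

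Pulling back $E(Z-P,\theta)$ by this flow gives a second periodic first integral $E_+$ near $\mathcal H$. Define

$$Y(\epsilon)=\frac1{2\pi i}\oint E\,\frac{dE_+}{E_+}.$$

The loop has fixed $Z\in\mathcal H$, with $\theta$ decreasing from $\pi$ to $0$. The differentials of two first integrals are proportional, so the integrand is closed. Hence $Y$ is independent of $Z$, and is holomorphic in $\epsilon$.

Take $Z=Z_1$. There $dE_+/E_+$ is bounded, by (15) and Cauchy's estimate for the flow. To reach $Z_1$ from $0$, follow the segment $[0,P/2]$ until $\ell=2\ell_0$, and then a segment of bounded length parallel to $v$. On the first segment $\ell(Z)\ge|Z-P/2|/3$, so (15) gives

$$\Phi(Z_1,\theta)=P/2+O(\log(1/|\epsilon|)).$$

Consequently, throughout the sector,

$$|e^{-2\pi/\epsilon}\,Y(\epsilon)|\le|\epsilon|^{-C}. \tag{16}$$

*Step 3: real $\epsilon$.* Now $\arg v=3\pi/4$. By (3) and (4),

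$$\Phi^0=\nu Z-\theta+\chi^0(u,\theta),\qquad \Phi^1=\frac{\epsilon\omega}\kappa Z-\theta+\chi^1(u,\theta),$$

where $\chi^0$ and $\chi^1$ are periodic in $\theta$ and holomorphic near $u=0$ and $u=1$ respectively.

In the wedge $\operatorname{Re}Z+|\operatorname{Im}Z|<1/\epsilon$ we have $G=O(\epsilon)$. The wedge is therefore backward invariant, and its orbits come from $\operatorname{Re}Z=-\infty$. So $\Phi^0$ extends to it, and in particular to the ray $v\mathbb R_+$. Likewise $\Phi^1$ extends to the opposite wedge, which contains $-v\mathbb R_+$.

At the upper end of $\mathcal S_0$ we have $u\to0$. There $\Phi^0+\theta$ is a coordinate in which the flow is a unit translation. Fourier expansion in $\theta$ then shows that $E$ is a Laurent series in $w$. By (15), $|w|^{-1/2}\le|E|\le|w|^{-3/2}$ far up the strip. Thus

$$E=c\,(w^{-1}+\alpha'+O(w)),\qquad c\ne0.$$

At the lower end, $E\to0$ and $\zeta\to\infty$.

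The integrals $\oint Ew^{-k-1}dw$ and $\oint E\zeta^{-k-1}d\zeta$ do not change as the loop moves along the respective rays. At $Z=0$ the loop is the real transversal $u=1/2$, a copy of $\mathcal C$. On it, $E/c$ therefore has both properties required in Lemma 5. Hence $\alpha'=\alpha$, and $|c|\le\max|E(0,\cdot)|\le C$.

Translation by $P$ multiplies $w$ by $\lambda=e^{-4\pi\nu/\epsilon}$. So $E_+=c\,(\lambda w^{-1}+\alpha+O(w))$ far along $\mathcal H$. Taking the residue at $w=0$ gives

$$Y=c\,\alpha\,(\lambda^{-1}-1). \tag{17}$$

*Step 4: conclusion.* Suppose that $\alpha=O(e^{-\sigma/\epsilon})$ with $\sigma>2\pi$. By (16), the function $\tilde Y=\epsilon^Ce^{-2\pi/\epsilon}Y$ is bounded and holomorphic in an upper half-disc centred at $0$. By (17), $\tilde Y=O(e^{-(\sigma-2\pi)/\epsilon})$ on the positive real axis.

The logarithm of the boundary modulus of a nonzero bounded holomorphic function is integrable (DUREN P. L., 1970, Theorem 2.2). Since $1/\epsilon$ is not integrable at $0$, we get $\tilde Y\equiv0$. By (17), $\alpha$ vanishes for all small $\epsilon>0$. This contradicts Lemma 6. ∎

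### 3.7. Proof of the lower bounds

**Lemma 7.**

(a) If $\gamma_1(\chi_\Theta)\le1/A$, then $\Delta=O(e^{-\sigma/\epsilon})$ for every $\sigma<A$.

(b) For small $\epsilon>0$, $|\alpha|\le C\Delta$.

*Proof.* (a) Let $j=0$ or $1$. By Lemma 4, $\Theta^N-\theta-\Phi^j$ varies by $O(e^{-\sigma/\epsilon})$ along each orbit inside $\Gamma$. Its logarithms cancel at $u=j$, so it extends smoothly to that circle. There its $\theta$-derivative is $\mathcal E(j,\theta)=O(e^{-\sigma/\epsilon})$.

Every such orbit tends to $u=j$ in one direction of time. Hence the function is within $O(e^{-\sigma/\epsilon})$ of a single constant on $0<u<1$. Subtracting the cases $j=0$ and $j=1$ proves (a).

(b) The function $m^j=\epsilon D\Phi^j$ equals $1+O(\epsilon)$ at $u=j$. It satisfies

$$\mathcal L\log m^j=-\epsilon DG=O(\epsilon^2)\,u(1-u).$$

Integration along orbits gives $m^j=1+O(\epsilon)$ on $0<u<1$. Hence $d\Phi^0/d\Phi^1=m^0/m^1=1+O(\epsilon)$.

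Normalize the phases so that $\psi=\Phi^0-\Phi^1$ satisfies $|\psi|\le\Delta$. Apply (13) with $\tilde f=\zeta^{-1}$, $\tilde\alpha=0$ and $g=\zeta^{-1}-w^{-1}$. Then $\|g\|_\infty\le2\Delta$, and $dg/d\Phi^0$ is bounded. Also $\mu_k=2ik\psi_k$, where $\psi_k$ are the coefficients of $\psi$ in $\zeta$. So $L^2=4\sum_{k\ge1}k|\psi_k|^2\le C\Delta$, and (13) gives (b). ∎

*Proof of (iv).* Lemmas 3 and 7(a) give the upper bound. Lemma 7(b) and the Proposition give the lower bound. ∎

*Proof of (iii).* The upper bounds were obtained in Section 3.3. Suppose that some RG expansion has $\gamma_1(H)\le1/A$ with $A>2\pi$. Since $\rho=I|H|^2$ and $\theta=\phi+\arg H$, the change $(I,\phi)\mapsto(u,\theta)$ and its inverse obey the same bound.

On $0<I<1$, the expression $\Theta-\theta+\phi$ is a formal Laurent series in $\epsilon$ with smooth coefficients, periodic in $\phi$. Its derivative along the RG equation is $\dot\phi$, which does not depend on $\phi$. Its oscillating part is therefore annihilated by the RG vector field. That field is $\partial_\phi+O(\epsilon)$, so the oscillating part has no lowest nonzero term, and vanishes.

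Thus $\partial_\phi(\Theta-\theta)=-1$. With $m=\epsilon D\Theta$ and $\partial_\theta\Theta-1=-(1+G)m$, this reads

$$\frac1m=(1+G)\,\partial_\phi\theta-\frac{\partial_\phi u}{\epsilon u(1-u)}.$$

The division is exact, because $1/m$ is a polynomial series. Section 2 gives $\gamma_1(m)\le1/A$, and then (10) gives $\gamma_1(\chi_\Theta)\le1/A$. By Lemma 7, $\alpha=O(e^{-\sigma/\epsilon})$ for some $\sigma>2\pi$. This contradicts the Proposition. ∎

## 4. Comparative study

With $I=(a+3b)r^2$, the first coefficient of the standard expansion is

$$H_1=\frac i4\Big[(I-1)e^{-2i\phi}+(a-b)r^2\big(e^{2i\phi}+\tfrac12e^{-4i\phi}\big)\Big].$$

At first order we therefore have

$$x=2r\cos\phi+\frac\epsilon2\Big[r(I-1)\sin\phi+\frac{b-a}2r^3\sin3\phi\Big],\qquad \dot I=\epsilon I(1-I),\qquad\dot\phi=1.$$

This is the solution of HINVI A. L. et al. (2014). For $a=0$, $b=1/3$ and $I=1$, it gives the Rayleigh cycle $2\cos\phi+\frac\epsilon{12}\sin3\phi$ of NAYFEH A. H. (1981).

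Whenever $\omega\ne1$, the phase of this approximation drifts away from the true phase. For van der Pol's equation, where $\omega=1-\epsilon^2/16+\cdots$, the error is of order one at times of order $\epsilon^{-2}$. Estimate (6) has no such restriction, because (5) contains the exact rates at both the origin and the cycle.

For $b=0$, the rate $1/2\pi$ in (iii) is the one predicted by the late-term ansatz of KOZYREFF G. and KING J. R. (2026). The exponent in (iv) is that of their predicted phase variation $0.58\,e^{-2\pi/\epsilon}$. Our $\Delta$ combines their shifts of the fast and slow variables, so its prefactor need not be theirs.

The theorem proves these rates and shows that they do not depend on $a$ and $b$. This includes $a=b$, where the limit cycle is exactly a circle and the series still diverges.

## 5. Conclusion

For every generalized van der Pol oscillator, the RG equation can be put in the closed form (5), and the truncated expansion is exponentially accurate for all time. The full expansion diverges for every choice of integration constants, and the smallest possible value of $\limsup(\|H_n\|/n!)^{1/n}$ on $0\le I\le1$ is exactly $1/2\pi$.

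Statements (iii) and (iv) concern upper limits. We have not determined the prefactor of $\Delta$, nor whether $A_R$ is optimal when $A_R<2\pi$.

## References

ARRIAGADA-SILVA W., 2010. Characterization of the generic unfolding of a weak focus. arXiv:1004.0219.

CHEN H., XIAO D. and ZHANG R., 2026. Some new criteria for the uniqueness of limit cycles in Rayleigh–Liénard systems. arXiv:2610.33114.

CHEN L. Y., GOLDENFELD N. and OONO Y., 1994. Renormalization group theory for global asymptotic analysis. Phys. Rev. Lett. 73, 1311.

CHIBA H., 2009a. Extension and unification of singular perturbation methods for ODEs based on the renormalization group method. SIAM J. Appl. Dyn. Syst. 8, 1066.

CHIBA H., 2009b. Simplified renormalization group equations for ordinary differential equations. J. Differential Equations 246, 1991.

CHRISTOPHER C. and ROUSSEAU C., 2008. The moduli space of germs of generic families of analytic diffeomorphisms unfolding a parabolic fixed point. arXiv:0809.2167.

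DUREN P. L., 1970. Theory of $H^p$ Spaces (Academic Press, New York).

GAKHOV F. D., 1966. Boundary Value Problems (Pergamon, Oxford).

GLUTSYUK A. A., 1999. Nonlinear Stokes phenomena analytic classification invariants via generic perturbation. arXiv:math/9904151.

HINVI A. L., MONWANOU V. A. and CHABI OROU J. B., 2014. Étude de l'oscillateur de Van der Pol généralisé par la méthode du groupe de renormalisation. arXiv:1405.5159.

JUHASZ D. and JAKOBSEN P. K., 2025. On removing orders from amplitude equations. arXiv:2505.05915.

KOZYREFF G. and KING J. R., 2026. On the independence of the slow and fast scales in multiple-scale expansions, with application to Van der Pol's equation. arXiv:2606.27038.

KUNIBA A. and MOTOHASHI R., 2026. Functional relations in renormalization group methods for a class of ordinary differential equations. arXiv:2604.01744.

MARDEŠIĆ P., ROUSSARIE R. and ROUSSEAU C., 2004. Modulus of analytic classification for unfoldings of generic parabolic diffeomorphisms. Moscow Math. J. 4, 455.

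MASSERA J. L., 1954. Sur un théorème de G. Sansone sur l'équation de Liénard. Boll. Un. Mat. Ital. 9, 367.

NAYFEH A. H., 1981. Introduction to Perturbation Techniques (Wiley, New York).

NEISHTADT A. I., 1984. The separation of motions in systems with rapidly rotating phase. J. Appl. Math. Mech. 48, 133.

RAMIS J.-P. and SCHÄFKE R., 1996. Gevrey separation of fast and slow variables. Nonlinearity 9, 353.

TRESCHEV D. V., 1997. The method of continuous averaging in the problem of separation of fast and slow motions. Regul. Chaotic Dyn. 2, no. 3–4, 9.
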